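# Log abelian varieties as proper log smooth groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the proper, log smooth and exact group objects with connected fibers among log algebraic spaces. This gives an intrinsic characterization of log abelian varieties.

## Contents

§1. Main results

§2. The semiabelian part

§3. The exponential map

§4. The period lattice

§5. Uniformization

§6. Admissibility

§7. Projective fibers are polarizable

## Introduction

An abelian scheme is by definition a proper smooth group with connected fibers. Its commutativity and the uniformization of its degenerations are theorems. Kajiwara, Kato and Nakayama introduced log abelian varieties in order to have proper smooth groups in degenerate situations as well, but their definition ([KKN2], [KKN4]) runs in the opposite direction. It postulates a semiabelian subgroup, the shape of the quotient, and a uniformization of each fiber by a log 1-motif. Properness and log smoothness are then deduced in [KKN4]. So each new construction, such as the log Jacobian of [MW] or the quotients and duals of [KKN], has had to produce this structure by hand.

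One expects the structure to be forced by the geometry. To our knowledge this has not been proved even over a log point. The closest result is [KKN6] §2, which recovers a weak log abelian variety from a proper model, but takes the semiabelian scheme and the admissible pairing as given.

In this article we prove that a proper, log smooth and exact group with connected fibers is commutative, has a semiabelian part, and is uniformized by log 1-motifs. The base is any locally noetherian fs log scheme. The log abelian varieties are exactly those groups of this kind whose fibers are projective. Over a log regular base, the groups of this kind are exactly the weak log abelian varieties. The latter statement fails over a log point of rank 3, and we classify the additional groups that occur.

There is one reservation. The semiabelian part that we construct is an algebraic space, whereas the published definition asks for a scheme (see 1.3).

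Section 1 states the results. In Section 2 we construct the semiabelian part $G$ of the group $A$. The main tool is a residue, obtained from the action of the automorphisms of a log point $t$ on $A(t)$. In Section 3 we use it to build an exponential map to $A/G$. In Section 4 we show that this map is surjective and that its kernel is a lattice. Section 5 completes the structure theorem, and Sections 6 and 7 deduce the characterizations.

The theorem has analogues for proper rigid groups [L] and for groups definable in ordered vector spaces [ES], which we do not use. Restriction to strict morphisms was used for log Jacobians in [HMOP]. Our cones and valuative test objects are modeled on those of [KKN1] and [KKN4].

## 1. Main results

**1.1.** Let $S$ be a locally noetherian fs log scheme. Sheaves are taken on $(\mathrm{fs}/S)_{\text{ét}}$, fiber products are fs, and $\bar M=M/\mathcal O^\times$. A *point* is an fs log scheme $t$ over $S$ whose underlying scheme is the spectrum of an algebraically closed field. It is *standard* if $\bar M_t\cong\mathbb N$. Geometric points of a log scheme carry the pullback log structure.

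Put $\sigma_t=\operatorname{Hom}(\bar M_t,\mathbb R_{\ge0})$, and let $\sigma_t^\circ$ be its interior. A morphism of points $t\to s$ is exact if and only if $\sigma_t\to\sigma_s$ is surjective.

**1.2.** Let $P$ be a sharp fs monoid, $\sigma=\operatorname{Hom}(P,\mathbb R_{\ge0})$, and $\langle\ ,\ \rangle\colon X\times Y\to P^{\rm gp}$ a pairing of lattices. Each $\lambda\in\sigma$ gives a real pairing $\langle\ ,\ \rangle_\lambda$. For a face $F$ of $P$, put $X_F=\{x\mid\langle x,Y\rangle\subset F^{\rm gp}\}$, and define $Y_F$ likewise.

The pairing is *admissible* ([KKN2] 7.1) if for each face $F$, every homomorphism $\mu\colon F\to\mathbb R_{\ge0}$ induces a perfect pairing of $(X_F/X_{F'})_{\mathbb R}$ with $(Y_F/Y_{F'})_{\mathbb R}$, where $F'=\mu^{-1}(0)$.

We call it *semi-admissible* if $\langle\ ,\ \rangle_\lambda$ is perfect for $\lambda\in\sigma^\circ$ and there is a constant $c$ such that
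$$\|\langle x,\cdot\rangle_\lambda\|\le c\,\|\langle x,\cdot\rangle_{\lambda+\mu}\|\qquad(x\in X_{\mathbb R},\ \lambda,\mu\in\sigma).\tag{$*$}$$
Here $\|\ \|$ is any norm on $\operatorname{Hom}(Y,\mathbb R)$.

**1.3.** Given a pairing $X\times Y\to\mathbb G_{m,\log}/\mathbb G_m$ on $S$, put $V=\mathcal Hom(X,\mathbb G_{m,\log}/\mathbb G_m)$ and let $\bar Y\subset V$ be the image of $Y$. Let $V^{(Y)}$ consist of those $v$ such that, at every point, each $v(x)$ lies between two elements of $\langle x,Y\rangle$ for the order defined by $\bar M$.

If $G$ is an extension of an abelian variety by a torus $T$ with character group $X$, then $G_{\log}$ denotes its pushout along $T\to T_{\log}=\mathcal Hom(X,\mathbb G_{m,\log})$. A *log 1-motif* is a homomorphism $Y\to G_{\log}$. It defines a pairing, and $G_{\log}^{(Y)}$ is the inverse image of $V^{(Y)}$.

A *weak log abelian variety* ([KKN4] 1.6) is an abelian sheaf $A$ with the following properties.

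(W1) Each geometric fiber is $G_{\log}^{(Y)}/Y$ for a log 1-motif with admissible nondegenerate pairing.

(W2) Étale locally on $S$ there is an exact sequence $0\to G\to A\to V^{(Y)}/\bar Y\to0$, where $G$ is semiabelian and the pairing is admissible at every point.

(W3) The diagonal is represented by finite morphisms.

It is a *log abelian variety* if the log 1-motifs in (W1) are polarizable.

*Convention.* When we conclude that (W2) holds, we allow $G$ to be a smooth separated group algebraic space with semiabelian fibers. Such a space is a scheme if $\dim S\le1$ [An]. We do not prove that it is a scheme in general.

**1.4. Definition.** A sheaf of groups $A$, not assumed commutative, is *log abeloid* if it satisfies the following conditions.

(A1) It is a sheaf for the két (Kummer log étale) topology, and a log smooth log algebraic space in the second sense ([KKN4] 10.1). The latter means that there is an *atlas*: a surjection $U\to A$, represented by log étale morphisms, with $U$ an fs log scheme log smooth over $S$.

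(A2) It is *proper*, in the following sense.

- (a) The diagonal is represented by finite morphisms.
- (b) Each geometric fiber $A_s$ receives a universally surjective morphism from an fs log scheme of finite type over $s$.
- (c) Let $R$ be a valuation ring with algebraically closed fraction field $K$. Let $\eta$ be $\operatorname{Spec}K$ with log structure $K^\times\times\mathbb Q_{\ge0}$, and let $\Delta$ be $\operatorname{Spec}R$ with the direct image log structure. Then $A(\Delta)=A(\eta)$ for every $\Delta\to S$.

(A3) It is *exact*: every morphism from a point to $A$ factors through a point which is exact over $S$.

(A4) It has *connected fibers*: for each point $t$, every morphism from $A_t$ to a constant sheaf is constant.

In (c), $\eta$ and $\Delta$ are filtered limits of fs log schemes with the same underlying schemes, and sheaves are evaluated on them by direct limits.

**1.5.** For a representable sheaf, (A3) is the usual exactness. It is automatic if $\operatorname{rank}\bar M_s^{\rm gp}\le1$ for all $s$. See also 5.6.

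Given (a), conditions (b) and (c) hold if, étale locally on $S$, there is a universally surjective $Z\to A$ with $Z$ proper over $S$. Indeed, a nonempty fs log scheme of finite type over a standard point with field $K$ has an $\eta$-point, since $K^\times\times\mathbb Q$ is divisible. So $Z(\eta)\to A(\eta)$ is surjective for any universally surjective $Z$ of finite type. Now apply the classical valuative criterion to $Z$ and to the diagonal.

**1.6. Theorem.** *Let $A$ be log abeloid over $S$.*

(1) *$A$ is commutative.*

(2) *Each geometric fiber $A_s$ is $(G_s)_{\log}^{(Y_s)}/Y_s$ for a canonical log 1-motif whose pairing $X_s\times Y_s\to\bar M_s^{\rm gp}$ is semi-admissible.*

(3) *Étale locally on $S$ there are a pairing $X\times Y\to\mathbb G_{m,\log}/\mathbb G_m$ and an exact sequence*
$$0\to G\to A\to V^{(Y)}/\bar Y\to0$$
*with $G$ semiabelian. At each $s$, this pairing is induced from that of (2) by surjections $X\to X_s$ and $Y\to Y_s$.*

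**1.7. Theorem.** *Over a point, $[Y\to G_{\log}]\mapsto G_{\log}^{(Y)}/Y$ is a bijection from the isomorphism classes of log 1-motifs with semi-admissible pairing to those of log abeloid groups.*

A *log modification* is a morphism whose base changes to fs log schemes come, étale locally, from subdivisions of charts. We call $A_s$ *projective* if it has a log modification whose underlying scheme is projective.

**1.8. Theorem.** (1) *Every weak log abelian variety is log abeloid.*

(2) *A sheaf of groups is a log abelian variety if and only if it is log abeloid and its geometric fibers are projective.*

(3) *If $S$ is log regular, or if $\operatorname{rank}\bar M_s^{\rm gp}\le2$ for all $s$, then every log abeloid group is a weak log abelian variety.*

(4) *Over a point with monoid $\mathbb N^3$ there is a log abeloid group which is not a weak log abelian variety.*

Part (1) and the necessity in (2) are essentially due to [KKN4] and [KKN5].

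## 2. The semiabelian part

Until 5.4, $A$ is log abeloid. This section uses neither (A3) nor (b).

**2.1.** For a sheaf $F$ and $S'$ over $S$, let $F^\flat_{S'}$ be the restriction of $F$ to strict $S'$-schemes. If $F$ is an fs log scheme locally of finite presentation, then $F^\flat_{S'}$ is an algebraic space, log étale over $F_{S'}$. Moreover, $\flat$ takes log smooth and log étale morphisms to smooth and étale ones ([O] Theorems 1.1 and 4.6).

Hence $A^\flat_{S'}=U^\flat_{S'}/(U\times_AU)^\flat_{S'}$ is a smooth group algebraic space. For a monomorphism $Z\to S'$, the space $Z^\flat_{S'}$ is the open part of $Z$ on which the morphism is strict. So, by (a), $A^\flat_{S'}$ is quasi-separated for locally noetherian $S'$, and its fibers are group schemes.

Let $G$ be the identity component of $A^\flat_S$, with the log structure pulled back from $S$. The tautological homomorphism $\iota\colon G\to A$ is log étale, because $U^\flat_S\to U\to A$ is. So $G_{S'}\to A^\flat_{S'}$ is étale for every $S'$.

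**2.2. Lemma.** *If $t'\to t$ is an exact morphism of points, then $A(t)\to A(t')$ is injective.*

*Proof.* The equalizer of two sections is a finite monomorphism $Z\to t$. Suppose that $t'$ maps to $z\in Z$. Since $z\to t$ is a monomorphism, the group scheme $\operatorname{Aut}(z/t)$ is trivial. So $\bar M_t^{\rm gp}\to\bar M_z^{\rm gp}$ is surjective. Also $z\to t$ is exact. Hence $z=t$. ∎

**2.3. Lemma.** *If $S$ is a standard point, or if the fibers of $G$ are semiabelian, then $\iota$ is injective.*

*Proof.* The kernel $J$ is log étale over $S$ and finite over $G$. We claim that $J\to S$ is Kummer. In the first case it is exact, hence Kummer.

In the second case, a geometric point $h$ of a fiber $J_s$ maps to the finite kernel of the étale homomorphism $G_h\to A_h^\flat$. Thus the image of $J_s$ in $G_s$ consists of torsion points, which are closed. So $J_s$ is finite, and a quasi-finite log étale morphism is Kummer.

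By 2.2, every geometric point of $J$ now maps to the unit of $G$. So the unit section $S\to J$ is surjective. As a section of a két morphism, it is also an open immersion. ∎

**2.4.** Assume that $\iota$ is injective. Then $G_{S'}$ is the identity component of $A^\flat_{S'}$ for every $S'$. So $G$ is normal in $A$, and it is separated by (a). Put $Q=A/G$. Each $Q^\flat_{S'}$ is étale over $S'$. Hence the stalk of $Q$ at a geometric point $t$ of $S'$ is $Q(t)=\pi_0(A_t^\flat)$, and this group does not change when the field is extended.

Fix a geometric point $s$ of $S$ with field $k$, and put $P=\bar M_s$ and $\sigma=\sigma_s$. Points over $s$ are taken with field $k$; all our constructions commute with extension of $k$.

For such a point $t$, the group $\operatorname{Aut}(t/s)$ is diagonalizable, with character group $\operatorname{Coker}(P^{\rm gp}\to\bar M_t^{\rm gp})$. It acts on the group scheme $A_t^\flat$, trivially on $G_s$. Let $D_t$ be its maximal torus and $L_t$ the character group of $D_t$. For a subgroup scheme $H$ of $\operatorname{Aut}(t/s)$, let $t/H$ be the point with log structure $M_t^H$. The morphism $t\to t/H$ is exact.

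**2.5. Lemma.** *An element of $A(t)$ fixed by $H$ comes from $A(t/H)$.*

*Proof.* Lift it to $u\in U(t)$. Since $U_t^\flat\to A_t^\flat$ is étale, the identity component $H^0$ fixes $u$. So $u$ factors through $t_1=t/H^0$. By 2.2, the resulting element of $A(t_1)$ is invariant under $H/H^0$.

The point $t_1$ is the reduction of a Galois két cover $\tilde t_1\to t/H$. Its group is a quotient of $H/H^0$, of order invertible in $k$. The map $A(\tilde t_1)\to A(t_1)$ is surjective by smoothness, and its kernel is an equivariant successive extension of $k$-vector spaces. So there is an invariant lift, and it descends because $A$ is a két sheaf. ∎

**2.6.** We define the residue. Let $T$ be the maximal central torus of $G_s$ and $X=X_s$ its character group. For $a\in A(t)$ put
$$\rho_a(\tau)=a^{-1}\cdot\tau^*a\qquad(\tau\in D_t).$$
This lies in $G_s$ because $D_t$ is connected. It is a homomorphism because $D_t$ fixes $G_s$. It is central because $\tau$ fixes $aga^{-1}$ for $g\in G_s$. So $\rho_a$ maps $D_t$ to $T$, and is dual to a homomorphism
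$$r(a)\colon X\to L_t,$$
the *residue* of $a$. It is functorial in $t$.

Conjugation gives a morphism from $A_s$ to the constant sheaf $\operatorname{Aut}(X)$, which is trivial by (A4). Hence $r(ab)=r(a)+r(b)$, and $r$ factors through $Q(t)$.

**2.7. Proposition.** *The fibers of $G$ are semiabelian, and $\iota$ is injective. For each $s$, the intersection of the kernels of all residues is zero.*

*Proof.* First let $S=s$ be a standard point, so that 2.4–2.6 apply. Let $K$ be an algebraic closure of $k((\pi))$ and $R$ its valuation ring, and take $\Delta\to s$ as in (c). At the closed point of $\Delta$ we have $\bar M^{\rm gp}=\mathbb Q\oplus K^\times/R^\times$, and $P$ lies in the first summand. The residue at this point gives a homomorphism
$$\theta\colon G(K)\to A(\eta)=A(\Delta)\to\operatorname{Hom}(X,\mathbb Q),$$
which kills $G(R)$.

Suppose that $\theta(g)=0$, and lift the extension of $g$ to $u\colon\Delta\to U$. As in 2.5, the torus $D_t$ of the closed point fixes $u$ at that point. So $M_U$ maps into $R^\times\times\frac1n\mathbb N$ for some $n$. Thus the extension lies in $A^\flat_{s_n}(R)$, where $s_n$ is the point with monoid $\frac1n\mathbb N$. By 2.2 its generic point is $g$. Since the identity component is closed, $g\in G(R)$.

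So $G(K)/G(R)$ embeds in a finite-dimensional $\mathbb Q$-vector space. The group $K/R$ does not, so $G$ contains no $\mathbb G_a$ and is semiabelian. On $T(K)/T(R)=\operatorname{Hom}(X,\mathbb Q)$ the map $\theta$ is injective, hence surjective. This gives the assertion on residues.

In general, choose a standard point $s_1\to s$. Then $G_s$ maps onto the identity component of $A^\flat_{s_1}$ with finite kernel, so it is semiabelian. Now 2.3 applies. The last assertion follows because residues relative to $s_1$ factor through those relative to $s$. ∎

## 3. The exponential map

In this section we construct a homomorphism to $Q$ from a group of bounded elements of $V$, first at points and then in families.

**3.1.** Put $E=\operatorname{Hom}(X,\mathbb R)$. A *box* is a rational polyhedral cone $C\subset\sigma\times E$ whose fibers $C_\lambda$ are nonempty, compact and symmetric, and are neighborhoods of $0$ for $\lambda\in\sigma^\circ$. Sums and multiples of boxes are taken fiberwise.

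Let $t$ be a point over $s$ and $v\colon X\to\bar M_t^{\rm gp}$ a homomorphism. For $\mu\in\sigma_t$, put $v_\mu=\mu\circ v\in E$, and let $C_\mu$ be the fiber of $C$ over the image of $\mu$. We say that $v$ *lies in* $C$ if $v_\mu\in C_\mu$ for all $\mu$. It is *interior* to $C$ if moreover $v_\mu$ is interior to $C_\mu$ for $\mu\in\sigma_t^\circ$. If $v$ lies in $C$, then it is interior to $2C$.

Let $N_C\subset P^{\rm gp}\oplus X$ be the monoid dual to $C$. It is sharp, it generates $P^{\rm gp}\oplus X$, and $N_C\cap P^{\rm gp}=P$. Given a chart $P\to M_S$, put
$$T_C=S\times_{\operatorname{Spec}\mathbb Z[P]}\operatorname{Spec}\mathbb Z[N_C]\subset T_{\log}.$$
The torus $T=\mathcal Hom(X,\mathbb G_m)$ acts on it, with a fixed point $t_C$ over $s$. We have $L_{t_C}=X$. Morphisms $t\to t_C$ over $s$ are the homomorphisms $X\to M_t^{\rm gp}$ whose class is interior to $C$. The trivial homomorphism gives a section $o\colon s\to t_C$.

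**3.2.** If $t\to s$ has a section $o$, then $t/D_t=s$. So, by 2.5, *an element $a$ of $Q(t)$ is determined by $r(a)$ and $o^*a$*.

A box $C$ is *good* if there is $\epsilon_C\in Q(t_C)$ with $r(\epsilon_C)=\mathrm{id}$ and $o^*\epsilon_C=1$. This element is unique. A box contained in a good box is good.

Call a pair $(t,a)$ with $a\in A(t)$ *full* if $t\to s$ is exact and $r(a)$ is injective. For such a pair, let $t_2$ be the unique point of $t\times_{t/D_t}t$. Its cone is $\sigma_t\times_\sigma\sigma_t$, and $\bar M_{t_2}^{\rm gp}=\bar M_t^{\rm gp}\oplus L_t$, the summands being embedded by $p_1^*$ and $p_2^*-p_1^*$. Put $\ell=(p_2^*-p_1^*)\circ r(a)$. Let $C(t,a)$ be the image of the map $\sigma_{t_2}\to\sigma\times E$ given by $\ell$.

**3.3. Lemma.** *For a full pair, $C=C(t,a)$ is a good box. The class of $\delta=p_1^*a^{-1}\cdot p_2^*a$ is the pullback of $\epsilon_C$ by a morphism $t_2\to t_C$ inducing $\ell$.*

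*Proof.* The fibers of $C$ are symmetric. They are nonempty by exactness. Over $\sigma^\circ$ they are neighborhoods of $0$, because $r(a)$ is injective.

Let $H\subset\operatorname{Aut}(t_2/s)$ be the annihilator of $\ell(X)$. It is the product of $\operatorname{Aut}(t/s)$, acting diagonally, and of $\operatorname{Ker}\rho_a$, acting on the second factor. The latter fixes $\delta$.

For $\tau\in\operatorname{Aut}(t/s)$, write $\tau^*a=ca$. If $\tau$ is a scheme-valued point of the identity component, then $c$ lies in $G$. If $\tau$ is any $k$-point, then $r(c)=0$, so $c$ comes from $t/D_t$. In both cases $p_1^*c=p_2^*c$. Hence $H$ fixes $\delta$.

By 2.5, $\delta$ descends to $t_2/H$, whose monoid is the dual of $C$. Since $r(\delta)$ is injective, this monoid has full rank in $P^{\rm gp}\oplus X$. So $C$ contains no line, and $C_0=0$ by symmetry. Thus $C$ is a box and $t_2/H\cong t_C$. The descended element has residue $\mathrm{id}$.

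Finally, $\delta$ is trivial on the diagonal $t\to t_2$. Up to the action of $T$, the composite $t\to t_C$ is $t\to s\xrightarrow{o}t_C$. So the pullback of the descended class by $o$ is trivial, by 2.2. ∎

**3.4.** If $t$ and $t'$ are exact over $s$, then $t\times_st'$ is finite and nonempty. A point $t''$ of it has cone $\sigma_t\times_\sigma\sigma_{t'}$, and $L_{t''}=L_t\oplus L_{t'}$. For $a\in A(t)$ and $a'\in A(t')$, the product $aa'\in A(t'')$ has residue $(r(a),r(a'))$.

So, by 2.7 and (A3), a full pair exists, and hence a good box exists. The product of $\epsilon_C$ and $\epsilon_{C'}$ gives the box $2C+2C'$. Hence sums of good boxes are good.

Let $\Gamma(t)$ be the group of those $v\colon X\to\bar M_t^{\rm gp}$ which lie in some good box. For such $v$, choose a good box $C$ and a morphism $j\colon t\to t_C$ inducing $v$, and put
$$\exp v=j^*\epsilon_C\in Q(t).$$
This is independent of $j$, because two choices differ by the connected group $T$. It is independent of $C$ by 3.2. Applying 3.2 to the point of $t_C\times_st_C$ shows that $\exp\colon\Gamma(t)\to Q(t)$ is a homomorphism. It is functorial in $t$.

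**3.5. Proposition.** *For $a\in Q(t)$ there is a good box $C$ with the following property. If $j_0,j_1\colon t'\to t$ have the same composite to $t/D_t$, then $v=(j_1^*-j_0^*)\circ r(a)$ lies in $C$, and*
$$j_1^*a=j_0^*a\cdot\exp v.$$

*Proof.* It suffices to treat a pair of which $(t,a)$ is a pullback. By (A3) we may take $t$ exact. Then $a$ is the pullback by $(\mathrm{id},o)$ of the product of $a$ with any $\epsilon_{C'}$. So we may take the pair full. Now $(j_0,j_1)$ is a morphism $t'\to t_2$, and 3.3 applies. ∎

**3.6.** We now let $s$ vary. The groups $X_s$ are the stalks of a constructible sheaf $\bar X$ with surjective generization maps. Its formation commutes with base change and is functorial for homomorphisms from tori to $G$ ([FC] I.2.9, I.2.10). The reference treats schemes, and our case follows by descent along a proper surjection. Indeed, after such a base change, Chow's lemma and flattening give a fiberwise dense open subscheme of $G$, and then $G$ is a scheme ([BLR] §6.6).

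Residues commute with generization. To see this, let $Z$ be strictly local, $a\in A(Z)$, and $Z'$ the reduced closure of a geometric point $z'$ of $Z$. The torus $D_{z'}$ acts on the log scheme $Z'$ over $S$, trivially on the underlying scheme. The formula of 2.6 then defines a homomorphism $D_{z'}\times Z'\to G_{Z'}$, to which we apply the functoriality of $\bar X$.

We shall use the following remark twice.

(†) Let a subset of a noetherian scheme be stable under generization, and under those specializations which preserve a given constructible function. Then it is constructible, hence open.

The next lemma is an instance of the theory of henselian pairs of stacks (cf. [AHR] §3).

**3.7. Lemma.** *Let $S$ be strictly local with closed point $s$. For a $T$-equivariant étale sheaf of sets $F$ on $T_C$, the map $F(T_C)\to F_{t_C}$ is bijective.*

*Proof.* Since $\mathcal O(T_C)^T=\mathcal O(S)$ is local, every nonempty closed $T$-stable subset contains $t_C$. Sections of $F$ are invariant because $T$ is connected. This gives injectivity, and shows that surjectivity passes to equivariant subsheaves.

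The sheaf $F$ is a union of constructible equivariant subsheaves. Each of these embeds in a finite product of sheaves $f_*I$, where $I$ is a finite set and $f\colon T_\xi\to T_C$ is the orbit map of a geometric point $\xi$. We have $f_*I=\nu_*I$, where $\nu$ is the normalization of $T_C$ in $T_\xi$.

The ring of this normalization is an $X$-graded domain. Its part of degree $0$ is integral over $\mathcal O(S)$, hence local. Idempotents of an $X$-graded ring have degree $0$, so the fiber of $\nu$ over $t_C$ is a single point. Thus both sides equal $I$ for $f_*I$. ∎

**3.8. Proposition.** *Let $X\to\bar X$ be a surjection from a constant lattice. Let $S'$ be over $S$, $v\colon X\to\bar M_{S'}^{\rm gp}$, and $a\in Q(S')$. The set of points $t$ of $S'$ with $v_t\in\Gamma(t)$ and $\exp v_t=a_t$ is open.*

*Proof.* Let $t$ belong to this set and lie over $s$. Working étale locally, we may assume that $X=X_s$, that $P$ is a chart of $S$, and that $v$ lifts to $\tilde v\colon S'\to T_C$ with $C$ good.

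By 3.7 and a limit argument, we may assume that $\epsilon_{2C}$ extends to a $T$-invariant $b\in Q(T_{2C})$. By 2.4, we may assume that $b$ is trivial on the unit section and that $\tilde v^*b=a$. By 3.6, and (†) for the function $\operatorname{rank}L_z$, the residue of $b$ induces the tautological map $X\to L_z$ for all $z$ in a neighborhood of $t_{2C}$. Shrink $S'$ so that it maps into this neighborhood.

Let $t'$ be a geometric point of $S'$. On the direct summand $\operatorname{Ker}v_{t'}$ of $X$, the values of $\tilde v_{t'}$ are units. Choose $\tau\in T(t')$ which agrees with $\tilde v_{t'}$ there. Consider the morphisms $j_0=\tau$ and $j_1=\tilde v_{t'}$ from $t'$ to $T_{2C}$.

For $(p,x)\in N_{2C}$, both $p\pm2v(x)$ belong to $\bar M_{t'}$. So either $p$ and $p+v(x)$ are both nonzero in $\bar M_{t'}$, or $p=v(x)=0$ there. Hence $j_0$ and $j_1$ have the same underlying geometric point $z$. If $(p,x)$ maps to $0$ in $L_z$, then $v_{t'}(x)=0$. So $j_0$ and $j_1$ have the same composite to $z/D_z$.

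Since $j_0^*b=1$, Proposition 3.5 gives $v_{t'}\in\Gamma(t')$ and $a_{t'}=\exp v_{t'}$. ∎

## 4. The period lattice

Here we work over the fixed geometric point $s$ and determine the kernel and the image of $\exp$. Put $B=G_s/T$.

**4.1. Proposition.** *For $a\in Q(t)$ there is a subset $Y(a)\subset\operatorname{Hom}(X,\bar M_t^{\rm gp})$ with the following properties.*

(1) *For $t'\to t$ and $v\in\Gamma(t')$, we have $\exp v=a|_{t'}$ if and only if $v=u|_{t'}$ for some $u\in Y(a)$.*

(2) *For each good box $C$, only finitely many $u\in Y(a)$ satisfy $u_\mu\in C_\mu$ for some $\mu\in\sigma_t^\circ$.*

*Proof.* Fix a good box $C$. Let $t^+$ be the point of $t\times_st_C$ and $N$ its monoid, so that $N^{\rm gp}=\bar M_t^{\rm gp}\oplus X$. Let $b\in A(t^+)$ represent $a^{-1}\epsilon_C$, and put $W=b^{-1}(G)$.

Then $W\to t^+$ is a log étale monomorphism, and $b\colon W\to G_s$ is finite by (a). The torus $T=\operatorname{Aut}(t^+/t)$ acts on $W$, and $b$ is equivariant for translation on $G_s$. So $T$ acts freely on the underlying scheme of $W$.

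Let $w\in W$ be a closed point. As in 2.2, $N^{\rm gp}\to\bar M_w^{\rm gp}$ is surjective. Let $N'\subset N^{\rm gp}$ be the inverse image of $\bar M_w$. A $T$-stable neighborhood of $w$ maps to
$$W'=\operatorname{Spec}k[N']/(N\smallsetminus0)$$
by a strict log étale monomorphism, that is, by an open immersion. The point $w$ lies in the closed stratum $\operatorname{Spec}k[N'^\times]$. Since the action is free, the projection $N'^\times\to X$ is surjective.

Each face $F$ of $N'$ with $F\cap N=0$ gives a rational subvariety $\operatorname{Spec}k[F]$ of $W'$ through $w$. A dense open part of it maps quasi-finitely to $G_s$, and its map to $B$ is constant. So $\operatorname{rank}F\le\dim T$.

It follows that $N'^\times\cong X$, and that $N'^\times$ is the only such face. Thus $N'^\times=\{(-u(x),x)\}$ for some $u\colon X\to\bar M_t^{\rm gp}$. Every extremal ray of $N'/N'^\times$ contains the image of a nonzero element of $N$, so $N'$ is the saturation of $N+N'^\times$. Also $W'$ is a thickening of a single $T$-orbit, so all of $W'$ is open in $W$.

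A morphism $t'\to t^+$ inducing $v$ therefore factors through $W'$ exactly when $v=u|_{t'}$. Finitely many such $W'$ cover $W$. So we obtain a finite set $F_C$ of homomorphisms $u$ for which (1) holds for all $v$ interior to $C$. Each $u\in F_C$ has $u_\mu$ interior to $C_\mu$ for some $\mu\in\sigma_t^\circ$.

For $C\subset C'$, the set $F_C$ consists of the elements of $F_{C'}$ with this last property. This is seen by testing on a point $t'$ with $M_{t'}^{\rm gp}=M_t^{\rm gp}$ whose cone is a small neighborhood of $\mu$. Hence $Y(a)=\bigcup_CF_C$ satisfies (1), and the set in (2) is contained in $F_{2C}$. ∎

**4.2.** Take $t'\to t$ with $M_{t'}^{\rm gp}=M_t^{\rm gp}$ and $\sigma_{t'}\subset\sigma_t^\circ\cup\{0\}$. Then $\Gamma(t')=\operatorname{Hom}(X,\bar M_t^{\rm gp})$, and $Y(a)$ is the fiber of $\exp$ over $a|_{t'}$.

So, for $t=s$ and $a=1$, we obtain a subgroup
$$Y=Y_s\subset\operatorname{Hom}(X,P^{\rm gp}),$$
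and hence a pairing $X\times Y\to P^{\rm gp}$. In general, $Y(a)$ is empty or a coset of the image of $Y$.

Let $\lambda\in\sigma^\circ$. By 4.1 (2), the map $Y\to E$, $y\mapsto y_\lambda$, is injective and has discrete image $Y_\lambda$.

**4.3. Lemma.** *The set $Y(a)$ is never empty.*

*Proof.* For a standard point $t'$ we have $\Gamma(t')=\operatorname{Hom}(X,\mathbb Z)$. So, by 4.1 (1), the condition $Y(a)\ne\emptyset$ holds for $a$ if and only if it holds for any given pullback of $a$.

Fix a standard point $s_1\to s$. By (A4), it suffices to show that the condition is locally constant for the tautological section $a$ on an atlas $U$ of $A_{s_1}$.

Let $u\in U$ be a closed point. For some $n$ there is an $s_1$-morphism $o\colon s_n\to u$, where $s_n$ has monoid $\frac1n\mathbb N$. It determines a point $u'$ of $U'=U\times_{s_1}s_n$. Apply 3.5 to the composite $u'\to s_n\to u'$ and the identity of $u'$. We get $a=o^*a\cdot\exp v$ at $u'$. By 3.8 this equality holds near $u'$, so the condition is constant there.

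The map $U'\to U$ is open, being Kummer log flat up to nilpotents ([K2] 2.5). So the condition is constant near $u$. ∎

**4.4. Lemma.** *There is a good box $C$ such that $E=C_\lambda+Y_\lambda$ for all rational $\lambda\in\sigma^\circ$.*

*Proof.* Fix a splitting $M_s=k^\times\times P$. A local homomorphism $P\to N$ of sharp monoids then gives a point $t_N$ over $s$, functorially in $N$. Call the resulting morphisms *split*. Let $s_\lambda$ correspond to $\lambda\colon P\to\mathbb Q_{\ge0}$; it is a limit of standard points. By 4.1 and 4.3,
$$Q(s_\lambda)=\operatorname{Hom}(X,\mathbb Q)/Y_\lambda.$$

Take $Z\to A_s$ as in (b). By 1.5, $Z(s_\lambda)\to Q(s_\lambda)$ is surjective. Cover $Z$ by finitely many strict morphisms $Z_i\to Z$ of finite type such that $Z_i$ has the constant log structure $\mathcal O^\times\times N_i$. Let $W_i$ be the scheme of $s$-morphisms $t_{N_i}\to Z_i$ which induce the identity of $N_i$. It is of finite type over $k$.

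Every $s_\lambda\to Z$ is a split morphism $s_\lambda\to t_{N_i}$ followed by a point of some $W_i$. The class in $Q(t_{N_i})$ of a point of $W_i$ depends only on its connected component. So there are finitely many pairs $(t_j,a_j)$, $1\le j\le n$, independent of $\lambda$, whose pullbacks by split morphisms exhaust $Q(s_\lambda)$.

Two split morphisms $s_\lambda\to t_j$ have the same composite to $t_j/D_{t_j}$. By 3.5, there is thus a good box $C$ such that $\operatorname{Hom}(X,\mathbb Q)/Y_\lambda$ is covered by $n$ translates of $C_\lambda$ for every $\lambda$. These translates are compact, so they cover $E/Y_\lambda$. This space is connected, so any two of them are joined by a chain of overlapping ones. Hence $E=2nC_\lambda+Y_\lambda$. ∎

**4.5. Lemma.** *Consider any pairing $X\times Y\to P^{\rm gp}$ which is perfect on $\sigma^\circ$. Let $\square\subset Y_{\mathbb R}$ be the cube $\sum[-1,1]y_i$ on a basis, and let $\square_\lambda$ be its image in $E$. The pairing is semi-admissible if and only if there are a box $C$ and a constant $c'$ with*
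$$\square_\lambda\subset C_\lambda\subset c'\square_\lambda\qquad(\lambda\in\sigma).$$
*In this case $V^{(Y)}(t)$ consists of those $v$ which lie in a multiple of $C$.*

*Proof.* By duality, $(*)$ says that $\square_\lambda\subset c\,\square_{\lambda+\mu}$. If $C$ exists, this follows from $C_\lambda\subset C_{\lambda+\mu}$. Conversely, let $\lambda_1,\dots,\lambda_n$ be rational generators of $\sigma$. The cone generated by the sets $\{\lambda_i\}\times\square_{\lambda_i}$ is a box as required, with $c'=nc$.

Let $v\in V^{(Y)}(t)$, and let $\mu\in\sigma_t$ be rational. Then $v_\mu$ kills every $x$ with $\langle x,Y\rangle_\mu=0$, so it lies in the span of $C_\mu$. Applying this to generators of $\sigma_t$, we see that $v$ lies in a multiple of $C$.

Conversely, fix $x\in X$. By $(*)$, the polyhedral cone $\{\langle x,\cdot\rangle_\lambda\mid\lambda\in\sigma\}$ contains no line. So some $y\in Y$ is positive on its nonzero elements. On the finitely many generators $(\lambda,e)$ of $mC$, we then have $|e(x)|\le n\langle x,y\rangle_\lambda$ for large $n$. So every $v$ lying in $mC$ belongs to $V^{(Y)}(t)$. ∎

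**4.6. Proposition.** *The pairing of 4.2 is semi-admissible. For every point $t$ over $s$, we have $\Gamma(t)=V^{(Y)}(t)$, and the sequence*
$$0\to Y\to\Gamma(t)\xrightarrow{\exp}Q(t)\to1$$
*is exact.*

*Proof.* Take $C$ as in 4.4. Then $X$ and $Y$ have the same rank, so the pairing is perfect on $\sigma^\circ$ by 4.2.

For rational $\lambda\in\sigma^\circ$, the $Y_\lambda$-translates of $C_\lambda$ form a locally finite closed cover of the connected space $E$. So the set $\{y\mid y_\lambda\in2C_\lambda\}$ generates $Y$. By 4.1 (2), only finitely many such sets occur as $\lambda$ varies. Hence each $y\in Y$ lies in a multiple of $C$. Enlarging $C$, we may assume that $\square_\lambda\subset C_\lambda$ for all $\lambda$.

Let $C'$ be any good box. The set $F$ of those $y$ with $y_\lambda\in C_\lambda+C'_\lambda$ for some $\lambda\in\sigma^\circ$ is finite. We have $C'_\lambda\subset F_\lambda+\square_\lambda$ for $\lambda\in\sigma^\circ$, and hence, by closure, for all $\lambda\in\sigma$. Now 4.5 gives semi-admissibility and $\Gamma(t)=V^{(Y)}(t)$. The kernel of $\exp$ is $Y$ by 4.1.

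Let $a\in Q(t)$, and choose $u\in Y(a)$ by 4.3. For each rational $\mu\in\sigma_t^\circ$ there is $u'\in u+Y=Y(a)$ with $u'_\mu\in C_\mu$. By 4.1 (2), only finitely many $u'$ occur, and each $u-u'$ lies in a multiple of $C$. So $u$ lies in a multiple of $C$, and $\exp u=a$. ∎

## 5. Uniformization

We prove Theorem 1.6 in 5.1–5.4 and Theorem 1.7 in 5.5.

**5.1.** Shrink $S$ around $s$ so that $X=X_s$ surjects onto $\bar X$. Consider the subsheaf of $V\times Q$ of those $(v,a)$ with $\exp v_t=a_t$ at every point. By 3.8, its stalk at any $t$ is the graph of $\exp$ on $\Gamma(t)$. So it is the graph of a homomorphism $\exp\colon\Gamma\to Q$ on a subsheaf $\Gamma\subset V$. This is surjective by 4.6. In particular, $Q$ is commutative.

**5.2.** We prove 1.6 (1). The commutator is a morphism $U\times_SU\to G$. So it suffices to show that $a\in A(S')$ is central when $S'$ is artinian local with algebraically closed residue field. We may assume that $S'$ lies over $s$.

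By (A4), $a$ acts trivially on the constant group $G_{S'}[n]$ for every invertible $n$. These subgroups are schematically dense, so $a$ centralizes $G_{S'}$. Thus $[a,\cdot\,]$ factors through $Q$. Composing with $\exp$ gives a $T$-invariant morphism $T_{2C}\times_SS'\to G$ for each good box $C$.

This morphism is constant on every infinitesimal neighborhood of the fixed point, since the invariant functions there come from $S'$. The morphism $T_C\times_SS'\to T_{2C}\times_SS'$ factors through such a neighborhood, because everything lying in $C$ is interior to $2C$. So the commutator is trivial on $T_C\times_SS'$. These sheaves cover $Q_{S'}$, so $a$ is central.

**5.3.** We prove 1.6 (3). The kernel of $\exp$ has stalk $Y_{s'}$ at every point over $s'$. We claim that the generization maps $Y_s\to Y_{s'}$ are surjective.

Realize the specialization by a morphism $\Delta\to S$ as in (c). The groups $\Gamma(\Delta)$ and $\Gamma(\eta)$ are $\mathbb Q$-vector spaces. So
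$$Q(\Delta)[n]=Y_s/nY_s,\qquad Q(\eta)[n]=Y_{s'}/nY_{s'}.$$
Since $G(K)$ is divisible, $A(\Delta)[n]=A(\eta)[n]$ surjects onto $Q(\eta)[n]$. Hence $Y_s\to Y_{s'}$ is surjective modulo every $n$, which proves the claim.

Extend $Y=Y_s$ to sections of $\operatorname{Ker}(\exp)$ near $s$. The function $\operatorname{rank}Y_{s'}=\operatorname{rank}X_{s'}$ is constructible, and generization maps which preserve it are bijective. By (†), $Y\to Y_{s'}$ is surjective for all $s'$ near $s$. On such a neighborhood, 4.6 gives $\Gamma=V^{(Y)}$ and $\operatorname{Ker}(\exp)=\bar Y$.

**5.4.** We prove 1.6 (2), working over $s$. The argument needs only that $k$ is separably closed. Represent $\epsilon_{2C}$ by the element $b\in A(t_{2C})$ with $o^*b=1$. It satisfies $\tau^*b=b\tau$ for $\tau\in T$.

Let $I$ be the ideal of $t_{2C}$ in $T_{2C}$. The lifts of a section from one infinitesimal neighborhood to the next form a torsor under $\operatorname{Lie}G\otimes I^n/I^{n+1}$. This representation of $T$ has no weight $0$. So $b$ has a unique equivariant lift to every such neighborhood. As in 5.2, these lifts restrict to an equivariant morphism $e\colon T_C\to A$ which lifts $\exp$ and satisfies $e(1)=1$.

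Two equivariant lifts of one morphism to $Q$ differ by an invariant morphism to $G$, which is constant on infinitesimal neighborhoods of the fixed point. So the morphisms $e$ are compatible as $C$ grows. The same argument for $T\times T$ gives $e(xx')=e(x)e(x')$.

We obtain a homomorphism $T_{\log}^{(Y)}\to A_s$ extending the inclusion $T\subset G$, and hence a homomorphism $G_{\log}^{(Y)}\to A_s$. By 4.6 it is surjective, and its kernel maps isomorphically onto $Y\subset V$. This kernel defines the log 1-motif. ∎

**5.5.** We prove Theorem 1.7. Let a log 1-motif with semi-admissible pairing be given over $s$, and take $C$ as in 4.5. Then $\tilde A=G_{\log}^{(Y)}$ is the union of the separated log smooth schemes $\tilde A_m=G\times^TT_{mC}$. Put $A=\tilde A/Y$.

Each base change of $\tilde A_m\to A$ is locally a disjoint union, indexed by $Y$, of log étale monomorphisms. So the $\tilde A_m$ form an atlas. The sheaf $\tilde A$ is a két sheaf because $B$ and $\mathbb G_{m,\log}$ are ([K2] Theorems 3.1 and 3.2). So is $A$, because két torsors under the torsion-free group $Y$ are étale locally trivial. This gives (A1).

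The inverse image of the unit section in $\tilde A_m$ is the disjoint union of the intersections of $\tilde A_m$ with the sections $y\in Y$. Each of these is finite over $\tilde A_m$, being a base change of a closed immersion $s\to\tilde A_{m'}$. It is empty unless $y\in mc'\square$. This gives (a).

The log scheme $B_m=G\times^Tt_{mC}$ has underlying scheme $B$ and is exact over $s$. Every point of $A$ factors through some $B_m$, which gives (A3). Every standard point of $A$ factors through $B_2$, because $E=C_\lambda+Y_\lambda$. So $B_2\to A$ is universally surjective, and 1.5 gives (b) and (c). Each $\tilde A_m\times_st$ is connected, which gives (A4).

For this $A$, the identity component of $A^\flat_s$ is $G$, and $\epsilon_{mC}$ is the tautological class. So 5.4 recovers the given log 1-motif. ∎

The next proposition shows that exactness can always be achieved by modifying the base.

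**5.6. Proposition.** *Let a sheaf of groups $A$ satisfy (A1), (a) and (A4), and let $Z\to A$ be universally surjective with $Z$ proper over $S$. Then, étale locally on $S$, there is a log blow-up $S'\to S$ such that $A_{S'}$ is log abeloid.*

*Proof.* Subdivide the cone of a chart of $S$ so that the images of the finitely many cones of $Z$ are unions of cones. After this blow-up, $Z$ is exact over $S$. We check that 4.6 holds.

Condition (A3) was used to find a full pair and to prove 3.5. The elements in the proof of 2.7 come from $Z$ by 1.5, so a full pair exists. Proposition 3.5 holds for the points of $Z$, and this is all that 4.4 requires of it. Lemma 4.3 follows from 4.6 for the base $s_1$, where (A3) is automatic, since $\exp$ commutes with this base change by 3.2.

So $\exp$ is surjective. Hence every point of $A$ factors through some $t_C$, and (A3) holds. ∎

## 6. Admissibility

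In this section we compare log abeloid groups with weak log abelian varieties.

**6.1.** We prove 1.8 (1). By [KKN4], a weak log abelian variety is a két sheaf (Theorem 5.1) and a log smooth log algebraic space (§10), and locally it has a proper model (§17). Such a model is a log modification, so 1.5 gives (A2).

Over a point, $V^{(Y)}$ is the union of the subsheaves defined by the finitely generated rational subcones of
$$\{(\lambda,e)\in\sigma\times E\mid e(X_{\lambda^{-1}(0)})=0\}$$
([KKN1] §3, [KKN2] §7). Boxes are cofinal among these subcones. So (A3) and (A4) follow as in 5.5. ∎

**6.2. Lemma.** *A semi-admissible pairing is admissible if and only if $\operatorname{rank}X_F=\operatorname{rank}Y_F$ for every face $F$.*

*Proof.* For the necessity, take $\mu$ with $F'=0$ in 1.2.

For the sufficiency, take $\lambda\in\sigma$ with $\lambda^{-1}(0)=F$. If $\lambda'\in\sigma$ vanishes on $F$, then $\lambda-\varepsilon\lambda'\in\sigma$ for small $\varepsilon>0$. So $(*)$ shows that the left kernel of $\langle\ ,\ \rangle_\lambda$ is $(X_F)_{\mathbb R}$. By the assumption on ranks, the right kernel is $(Y_F)_{\mathbb R}$.

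Extend a given $\mu\colon F\to\mathbb R_{\ge0}$ to an element of $\sigma$. Let $x\in(X_F)_{\mathbb R}$ satisfy $\langle x,Y_F\rangle_\mu=0$. Then $\langle x,\cdot\rangle_\mu=\langle x',\cdot\rangle_\lambda$ for some $x'$. By $(*)$,
$$\varepsilon\,\|\langle x-\varepsilon x',\cdot\rangle_\mu\|\le c\,\|\langle x-\varepsilon x',\cdot\rangle_{\lambda+\varepsilon\mu}\|=c\,\varepsilon^2\|\langle x',\cdot\rangle_\mu\|.$$
Letting $\varepsilon\to0$ gives $\langle x,\cdot\rangle_\mu=0$. So $x$ lies in the left kernel for $\lambda+\mu$, which is $(X_{F'})_{\mathbb R}$. Since $X_F/X_{F'}$ and $Y_F/Y_{F'}$ have equal ranks, their pairing is perfect. ∎

**6.3.** We prove 1.8 (3). By 1.6 and 6.2, it suffices to check the equality of ranks at each $s$.

It is clear for $F=0$ and $F=P$. If $F$ has corank one, then $X_F$ and $Y_F$ are the two kernels of a square integer matrix. This settles the case of rank at most 2.

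If $S$ is log regular, then $F$ is the kernel of $\bar M_s\to\bar M_{s'}$ for some generization $s'$ ([K1] 7.3). The maps $X_s\to X_{s'}$ and $Y_s\to Y_{s'}$ are surjective, and the pairing at $s'$ is nondegenerate. So $X_s/X_F=X_{s'}$ and $Y_s/Y_F=Y_{s'}$, and these have equal ranks. ∎

**6.4.** We prove 1.8 (4). Let $P=\mathbb N\alpha\oplus\mathbb N\beta\oplus\mathbb N\gamma$, $G=\mathbb G_m^2$ and $X=Y=\mathbb Z^2$. Take a log 1-motif with
$$(\langle x_i,y_j\rangle)=\begin{pmatrix}\alpha+\beta&\beta\\0&\gamma\end{pmatrix}.$$
For $x=c_1x_1+c_2x_2$, the norm of $\langle x,\cdot\rangle_\lambda$ is uniformly comparable to $|c_1|\lambda(\alpha+\beta)+|c_2|\lambda(\gamma)$. So the pairing is semi-admissible. For $F=\mathbb N\gamma$ we have $X_F=\mathbb Zx_2$ and $Y_F=0$, so it is not admissible.

By 1.7, $G_{\log}^{(Y)}/Y$ is log abeloid. As at the end of 5.5, any presentation as in (W1) would be the canonical one. So it is not a weak log abelian variety, although it is an extension of one log Tate curve by another. ∎

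**6.5. Remark.** Neither the két condition nor (A3) can be omitted from 1.8 (3). Let $A$ be a log Tate curve over a point $s$.

If $s$ is standard of characteristic $\ne2$, the image of $2\colon A\to A$ as an étale sheaf satisfies all conditions of 1.4 except that it is not a két sheaf.

If $s$ has rank 2 and $s'\to s$ is a nontrivial log blow-up, the subgroup sheaf $G\cup(A\times_ss')$ of $A$ satisfies all conditions except (A3).

## 7. Projective fibers are polarizable

It remains to prove 1.8 (2). A polarizable log abelian variety over a point has a projective model ([KKN5] §1). Together with 1.8 (1), this gives the necessity. For the sufficiency we adapt the description of ample degeneration data in [FC] II–III.

**7.1. Proposition.** *Let $A=G_{\log}^{(Y)}/Y$ be log abeloid over a point. If $A$ is projective, then its log 1-motif is polarizable.*

*Proof.* Let $\Pi\to A$ be a log modification with an ample line bundle $\mathcal L$. Let $\tilde\Pi$ be the reduction of its inverse image in $G_{\log}^{(Y)}$, and $\pi\colon\tilde\Pi\to B$ the projection.

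Over the connected scheme $B_m$ of 5.5, the modification is given by one subdivision of the interior of $mC$. Letting $m$ grow, we obtain a $Y$-stable locally finite decomposition $\Sigma$ of $\sigma^\circ\times E$ into rational cones. Each of them is the cone of a point of $\tilde\Pi$, and so lies in a multiple of $C$. The closed stratum $\tilde\Pi_\kappa$ of $\kappa\in\Sigma$ is a bundle over $B$ of complete toric varieties. The scheme $\tilde\Pi$ is obtained by gluing these strata along their intersections.

An integral piecewise linear function $\varphi$ is a section of $\bar M^{\rm gp}$. It defines a line bundle $\mathcal O(\varphi)$, which is canonically trivial as a $\mathbb G_{m,\log}$-torsor. We choose the sign so that convex functions give nef bundles on the fibers of $\pi$.

On $\tilde\Pi_\kappa$, the pullback $\tilde{\mathcal L}$ of $\mathcal L$ is $\pi^*\mathcal M_\kappa\otimes\mathcal O(\varphi_\kappa)$ for some function $\varphi_\kappa$ on the star of $\kappa$. This function is unique up to $P^{\rm gp}\oplus X$. Since $\sigma^\circ\times E$ is simply connected, the $\varphi_\kappa$ can be chosen to form a global function $\varphi$. The restriction maps between the bundles $\mathcal M_\kappa=\pi_*(\tilde{\mathcal L}(-\varphi)|_{\tilde\Pi_\kappa})$ are then isomorphisms. By simple connectedness again, they identify these bundles with a single $\mathcal M$. Thus
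$$\tilde{\mathcal L}\cong\pi^*\mathcal M\otimes\mathcal O(\varphi).$$

Each $\tilde\Pi_\kappa$ is finite over $\Pi$. Taking $\kappa$ maximal shows that $\mathcal M$ is ample. Taking $\kappa$ of codimension one shows that $\varphi$ is strictly convex across every wall.

Let $c\colon Y\to B$ and $c^*\colon X\to B^*$ be the homomorphisms given by the log 1-motif. Let $\tau$ be the trivialization over $Y\times X$ of the Poincaré $\mathbb G_{m,\log}$-biextension which corresponds to $Y\to G_{\log}$. We use the sign conventions of [FC] and rigidify $\mathcal M$.

The group $Y$ acts on $\tilde{\mathcal L}$. By the uniqueness of $\varphi$, the function $y^*\varphi-\varphi$ is linear. Its $X$-component $\phi(y)$ is additive in $y$. The action of $y$ thus gives an isomorphism $t_{c(y)}^*\mathcal M\cong\mathcal M\otimes\mathcal O_{\phi(y)}$, where $\mathcal O_x$ is the line bundle on $B$ defined by $c^*(x)$. Hence $\lambda_{\mathcal M}\circ c=c^*\circ\phi$, where $\lambda_{\mathcal M}$ is the polarization defined by $\mathcal M$.

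On the $\mathbb G_{m,\log}$-torsor of $\pi^*\mathcal M$, the action of $y$ is therefore the product of the tautological character $\phi(y)$ and a log trivialization $\psi(y)$ of the fiber of $\mathcal M^{-1}$ at $c(y)$. The cocycle condition reads
$$\psi(y+y')\,\psi(y)^{-1}\psi(y')^{-1}=\tau(y,\phi(y')).$$
So $\tau(y,\phi(y'))$ is symmetric, and $(\phi,\lambda_{\mathcal M})$ defines a morphism from the log 1-motif to its dual.

Finally, for $\lambda\in\sigma^\circ$ and $y\ne0$,
$$n^2\langle\phi(y),y\rangle_\lambda=\varphi(\lambda,ny_\lambda)+\varphi(\lambda,-ny_\lambda)-2\varphi(\lambda,0).$$
This is positive for large $n$, because $\varphi(\lambda,\cdot)$ is convex and its domains of linearity are bounded. Hence $\langle\phi(y),y\rangle\in P\smallsetminus0$. In particular, $\phi$ is injective with finite cokernel. So this morphism is a polarization ([KKN2] Definition 2.8). ∎

**7.2.** Let $A$ be log abeloid with projective fibers. By 7.1, the log 1-motif of each fiber is polarizable. The symmetry of $\langle\phi(y),y'\rangle$ shows that $\phi$ identifies $(Y_F)_{\mathbb Q}$ with $(X_F)_{\mathbb Q}$ for every face $F$. So the pairing is admissible by 6.2. Theorem 1.6 now gives (W1) and (W2), and (W3) is (a). This completes the proof of Theorem 1.8. ∎
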